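\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\bv}{\mathbf v}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\begin{document}

\begin{frontmatter}

\title{Energy gain of slow heavy quarks from chromo-electromagnetic field
fluctuations beyond next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the energy that a slow heavy quark gains from the
chromo-electromagnetic field fluctuations of a weakly coupled quark-gluon
plasma, and its effect on the nuclear modification factor $R_{AA}$.
Phenomenological studies use this gain at leading logarithm. For a quark at rest
it is known through order $g^5$, with a remainder quoted as $O(g^6)$. We show
that the next term is of order $g^{16/3}$ and obtain its coefficient exactly. It
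arises because the rotating colour charge of the quark absorbs energy from
Landau damped transverse fields. We find its velocity dependence in closed form
for $v\ll1$, as a function of $v/g^{2/3}$. The correction is negative throughout
this range. We also give the corrections to the drag, to the momentum diffusion
and to the low momentum $R_{AA}$ at the same order.
\end{abstract}

\begin{keyword}
Quark-Gluon Plasma \sep Field Fluctuations \sep Heavy Quarks \sep Energy Gain
\sep Colour Relaxation
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{intro}

Charm and bottom quarks are created in the first instants of a heavy ion
collision at RHIC or the LHC, and they then cross the quark-gluon plasma (QGP).
Their nuclear modification factor $R_{AA}$ records how they exchange energy with
it. They lose energy by collisions and by radiation, and they receive energy
from the random chromo-electromagnetic fields of the plasma.

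Chakraborty, Mustafa and Thoma (CMT)~\cite{CMT} estimated this gain
semiclassically, with the colour of the quark held fixed. Sheikh, Ahammed,
Shukla and Mustafa~\cite{SASM} added its leading logarithm to the collisional
and radiative losses. They described the $R_{AA}$ of $D$ and $B$ mesons at the
LHC, and found that the gain matters most at low momentum. Later
studies~\cite{later} also use the CMT gain.

More accurate results follow from transport theory. At order $g^4$ the energy
loss and the momentum diffusion are known at finite velocity~\cite{Svet,BT,MT}.
Du Plessis and Scheihing-Hitschfeld~\cite{DS} recently obtained the whole
distribution of momentum transfers at that order, and the balance between loss
and gain has been established at any coupling~\cite{RSW}. The highest order
reached is that of Caron-Huot and Moore (CM)~\cite{CM}, who computed the
momentum diffusion coefficient $\kappa$ of a quark at rest through order $g^5$.
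They quote the remainder as $O(g^6)$.

The colour of a heavy quark is randomised at a rate of order
$g^2T$~\cite{Pisarski,Akamatsu}. The work closest to ours is Ref.~\cite{spin},
on spin relaxation. It shows that this randomisation cuts off the infrared
logarithm of the chromo-\emph{magnetic} correlator of a quark at rest~\cite{BL}
at momenta of order $g^{4/3}T$. That mechanism and that scale are therefore not
new. To our knowledge, their consequences for the chromo-\emph{electric} fields,
which do the work on the quark, and for a moving quark have not been derived.

In this Letter we derive them. We find that the term following the CM result is
of order $g^{16/3}$, and we calculate it as a function of velocity. This takes
the energy gain used in Ref.~\cite{SASM}, and the low momentum $R_{AA}$, one
order beyond next-to-leading order (NLO). The calculation is a weak coupling
expansion for nonrelativistic quarks, with errors controlled by power counting.
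It does not cover high $p_T$, and we make no comparison with data.

Sec.~\ref{sec2} contains the setup, the known results that we need, and the
derivation. The results are discussed in sec.~\ref{sec3}, and we conclude in
sec.~\ref{sec4}.

\section{Methodology}
\label{sec2}

\subsection{Medium, scales and initial condition}

We consider an $SU(N)$ plasma with $n_f$ massless flavours, Debye mass
$m_D^2=g^2T^2(N/3+n_f/6)$ and $C_F=(N^2-1)/2N$. It is homogeneous and at rest,
and its temperature $T(\tau)$ varies slowly between the times $\tau_0$ and
$\tau_f$. The quark has kinetic mass $M$ and momentum distribution
$f(\bp,\tau)$. The production spectrum varies on the scale $M$, so that
$f(\bp,\tau_0)=f_0[1+O(p^2/M^2)]$, and
\begin{equation}
R_{AA}(\bp)=f(\bp,\tau_f)/f(\bp,\tau_0).
\end{equation}
Shadowing and fragmentation are not included. They can be applied as in
Ref.~\cite{SASM}.

The following scales will appear:
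\begin{align}
\gamma&=\frac{g^2NT}{8\pi},\qquad \Lambda^2=\frac{\pi m_D^2}{4},\qquad
k_*=(\Lambda^2\gamma)^{1/3}=\Big(\frac{g^2NTm_D^2}{32}\Big)^{1/3},\nonumber\\
v_*&=\frac{\gamma}{k_*}=\frac{k_*^2}{\Lambda^2},\qquad
\kappa_*=\frac{g^2C_FT\gamma k_*}{\pi^2}.
\label{scales}
\end{align}
Thus $k_*\sim g^{4/3}T$, $v_*\sim g^{2/3}$ and $\kappa_*\sim g^{16/3}T^3$. We
assume
\begin{equation}
\epsilon\equiv\max(v,v_*)\ll1,\qquad T/M\lesssim v_*^2 ,
\label{regime}
\end{equation}
with $u=v/v_*$ arbitrary. We also assume that $f$ varies on momentum scales no
smaller than $T/\epsilon$, as both the production spectrum and a thermal
spectrum do. All order estimates are understood up to logarithms.

\subsection{Energy loss and energy gain}

Small momentum transfers enter the kinetic equation through the operator
\begin{equation}
\cD[\kappa]f=\frac12\frac{\partial}{\partial p_i}
\Big[\kappa_{ij}\Big(\frac{\partial}{\partial p_j}+\frac{v_j}{T}\Big)f\Big],
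\qquad
\kappa_{ij}=\kappa_L\hat v_i\hat v_j+\kappa_T(\delta_{ij}-\hat v_i\hat v_j).
\label{FP}
\end{equation}
We derive this form below for the new contribution. Multiplying by the energy
and integrating by parts gives
\begin{equation}
\frac{dE}{dt}=-\frac{v^2\kappa_L}{2T}+G,\qquad
G=\frac12\frac{\partial(\kappa_Lv_i)}{\partial p_i}
\simeq\frac{1}{2Mv^2}\frac{d(v^3\kappa_L)}{dv},
\label{gain}
\end{equation}
where the last form uses $\bp\simeq M\bv$. The first term is the work done
against the induced field. The second is the energy gain from the fluctuating
field. At rest $G=3\kappa/2M$.

\subsection{Leading and next-to-leading order: Caron-Huot and Moore (CM)
formalism}

For $v=0$ and $M\to\infty$, CM~\cite{CM} find $\kappa=\kappa_0+\kappa_1+\dots$
with
\begin{align}
\kappa_0&=\frac{C_Fg^4T^3}{18\pi}\Big[\Big(N+\frac{n_f}{2}\Big)
\Big(\ln\frac{2T}{m_D}+\xi\Big)+\frac{n_f}{2}\ln2\Big],\nonumber\\
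\kappa_1&=\frac{C_Fg^4T^2}{18\pi}\,NC\,m_D ,
\label{CMres}
\end{align}
where $\xi\simeq-0.64718$ and $C\simeq2.3302$. For $N=3$ the logarithm in
$3\kappa_0/2M$ is $4\pi C_F\alpha_s^2(1+n_f/6)(T^3/M)\ln(T/m_D)$. This is the
$v\to0$ limit of the CMT gain per unit time used in Ref.~\cite{SASM}.

Our baseline is the kinetic equation
\begin{equation}
\partial_\tau f=\mathcal C_{\rm LO}f+\cD[\kappa_1\delta_{ij}]f ,
\label{base}
\end{equation}
where $\mathcal C_{\rm LO}$ is the screened collision operator at strict order
$g^4$, with its full dependence on velocity and recoil~\cite{Svet,BT,MT}. We now
find the largest term missing from Eq.~(\ref{base}).

\subsection{Colour relaxation of the heavy quark}

The missing term comes from transverse fields with momenta and frequencies of
order
\begin{equation}
k_0=\Lambda\sqrt\epsilon,\qquad \omega_0=\epsilon k_0 .
\label{k0}
\end{equation}
For $v\le v_*$ these equal $k_*$ and $\gamma$. In all cases
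$g^2T/k_0\lesssim\epsilon$. We separate the modes at a scale $\mu$ with
$k_0\ll\mu\ll m_D$, and denote the transverse field below $\mu$ by
$\bar{\mathbf A}$.

The colour density matrix of the quark, $\rho=f+f^at^a$, obeys the non-Abelian
Vlasov equation~\cite{Heinz,BI}
\begin{equation}
[v^\mu D_\mu,\rho]+\frac g2\{F_i,\partial\rho/\partial p_i\}=0,
\qquad \mathbf F=\mathbf E+\bv\times\mathbf B,
\end{equation}
with $v^\mu=(1,\bv)$. The colour of a slow quark is rotated mainly by the
Coulomb field $A_0$ at momenta of order $m_D$. The correlation time $1/m_D$ of
this field is much shorter than $1/\omega_0$, so it acts as white noise. Its
strength follows from the hard thermal loop (HTL) correlator at zero frequency:
\begin{equation}
\int dt\,\langle A_0^a(t)A_0^b(0)\rangle
=\delta^{ab}\int\frac{d^3q}{(2\pi)^3}\frac{\pi Tm_D^2}{q(q^2+m_D^2)^2}
=\delta^{ab}\frac{T}{4\pi}.
\label{noise}
\end{equation}
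Averaging over this noise adds to $\partial_t\rho$ the term
$-(g^2T/8\pi)[t^a,[t^a,\rho]]=-\gamma f^at^a$. This is the known colour
relaxation~\cite{Pisarski,Akamatsu}. The coupling to the long wavelength force
$\bar{\mathbf F}$ is then described by
\begin{align}
(\partial_t+\bv\cdot\nabla)f
&=-\frac{g}{2N}\bar F^a_i\frac{\partial f^a}{\partial p_i}+\dots,
\label{sing}\\
(\partial_t+\bv\cdot\nabla+\gamma)f^a
&=-g\bar F_i^a\frac{\partial f}{\partial p_i}+\dots
\label{adj}
\end{align}
The dots in Eq.~(\ref{sing}) stand for the momentum transfers from all other
modes. The terms omitted from Eq.~(\ref{adj}) are estimated in
sec.~\ref{errors}.

We integrate Eq.~(\ref{adj}) along the trajectory, insert the solution in
Eq.~(\ref{sing}) and average over the field. Since
$\partial\bar F_i/\partial p_i=0$, the result is the diffusion term of
Eq.~(\ref{FP}) with the tensor
\begin{equation}
I_{ij}(\gamma,v)=g^2C_F\int_{-\infty}^{\infty}dt\;e^{-\gamma|t|}
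\langle\bar F_i(t,\bv t)\bar F_j(0,\mathbf 0)\rangle ,
\label{I}
\end{equation}
where the correlator is that of one colour component. Holding the colour fixed
amounts to setting $\gamma=0$.

\subsection{Energy gain from the transverse field fluctuations}

For $\omega\ll k$ the retarded transverse HTL propagator
is~\cite{BI,ASY}
\begin{equation}
G_R=\frac{1}{k^2-i\Lambda^2\omega/k}.
\label{GR}
\end{equation}
Write $\cL_\lambda(\omega)=2\lambda/(\lambda^2+\omega^2)$ and
$\Gamma=k^3/\Lambda^2$. The power spectrum of each polarisation of
$\bar{\mathbf A}$ is
\begin{equation}
S(\omega,k)=\frac{2T}{\omega}\,{\rm Im}\,G_R=\frac{T}{k^2}\cL_\Gamma(\omega).
\label{S}
\end{equation}
Let $c=\hat\bk\cdot\hat\bv$ and $\Omega=\omega-kvc$. A mode of unit amplitude
and polarisation $\mathbf e\perp\bk$ has
$\bar{\mathbf F}=i[\Omega\,\mathbf e+\bk(\bv\cdot\mathbf e)]$. Summing over
polarisations,
\begin{equation}
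\sum|\hat\bv\cdot\bar{\mathbf F}|^2=\omega^2(1-c^2),\qquad
\sum|\bar{\mathbf F}|^2=2\Omega^2+k^2v^2(1-c^2).
\end{equation}
The longitudinal component and the trace of Eq.~(\ref{I}) are the integrals of
these expressions against
$g^2C_F\,S\,\cL_\gamma(\Omega)\,d^3k\,d\omega/(2\pi)^4$. We use
$\omega^2\cL_\lambda(\omega)=2\lambda-\lambda^2\cL_\lambda(\omega)$ and
$\int(d\omega/2\pi)\cL_\Gamma(\omega)\cL_\gamma(\Omega)=\cL_{\Gamma+\gamma}(kvc)$
to obtain
\begin{align}
I_L&=\frac{g^2C_FT}{2\pi^2}\int_0^\mu dk\int_0^1dc\,(1-c^2)
\big[2\Gamma-\Gamma^2\cL_{\Gamma+\gamma}(kvc)\big],
\label{IL}\\
I_{ii}&=\frac{g^2C_FT}{2\pi^2}\int_0^\mu dk\int_0^1dc\,
\Big\{4\gamma+\big[k^2v^2(1-c^2)-2\gamma^2\big]\cL_{\Gamma+\gamma}(kvc)\Big\}.
\label{Itr}
\end{align}

The drag follows from the induced field. The colour charge has the correlator
$\langle Q^a(t)Q^a(0)\rangle=C_Fe^{-\gamma|t|}$, so the transverse current of
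the quark has the power spectrum $g^2C_Fv^2(1-c^2)\cL_\gamma(\Omega)$. The power
that it dissipates is
\begin{equation}
g^2C_F\int\frac{d^3k\,d\omega}{(2\pi)^4}\,v^2(1-c^2)\cL_\gamma(\Omega)\,
\omega\,{\rm Im}\,G_R=\frac{v^2I_L}{2T},
\end{equation}
by Eq.~(\ref{S}). The mean force is antiparallel to $\bv$ by symmetry, and so
equals $-I_L\bv/2T$. These modes therefore contribute $\cD[I]$ to the kinetic
equation.

\subsection{Matching to the known orders}

At $v=0$, Eqs.~(\ref{IL}) and (\ref{Itr}) give $I_{ij}=I_L\delta_{ij}$ with
\begin{equation}
I_L(\gamma,0)=\frac{2g^2C_FT\gamma}{3\pi^2}\int_0^\mu\frac{k^3\,dk}{k^3+k_*^3}
=\frac23\kappa_*\Big[\frac{\mu}{k_*}-\frac{2\pi}{3\sqrt3}
+O\Big(\frac{k_*^2}{\mu^2}\Big)\Big].
\label{rest}
\end{equation}
The first term is linear in $\gamma$. It is the part of $\kappa_1$ that comes
from transverse modes below $\mu$. The second is proportional to $\gamma^{4/3}$
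and is absent at every fixed order.

The link with the CM calculation can be seen directly. CM write
$\mathbf E=-\nabla A_0-D_t\mathbf A$ and drop the second term, a total
derivative along the Wilson line. In the background $\bar{\mathbf A}$, the force
$-gQ^a\nabla A_0^a$ differs from its covariant form by a commutator. By the
precession equation for $Q^a$, the difference is
$g\bar{\mathbf A}^a\dot Q^a$. Its contribution to $\kappa$ is
\begin{equation}
\frac{g^2C_F}{3}\int dt\,
\langle\bar{\mathbf A}(t)\cdot\bar{\mathbf A}(0)\rangle
\big[2\gamma\,\delta(t)-\gamma^2e^{-\gamma|t|}\big],
\end{equation}
which reproduces Eq.~(\ref{rest}). The contact term involves one $A_0$ and one
transverse gluon, and belongs to NLO. The other term is formally of order $g^6$.
Without the exponential, however, it diverges in the infrared as $\int dk/k^3$.
This is why the remainder is larger than $O(g^6)$.

The contribution of the modes above $\mu$ is the same whether or not $\gamma$ is
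resummed below $\mu$. From the modes below $\mu$, Eq.~(\ref{base}) contains
$I_{ij}(0,v)$ and the first term of Eq.~(\ref{rest}). The missing term is
therefore $\cD[\Delta\kappa]$, with
\begin{equation}
\Delta\kappa_{ij}=\lim_{\mu\to\infty}
\Big[I_{ij}(\gamma,v)-I_{ij}(0,v)-\frac{2\kappa_*\mu}{3k_*}\delta_{ij}\Big].
\label{match}
\end{equation}
At finite $\mu$ the bracket has tails proportional to $\gamma^2/\mu^2$ and
$\gamma v^2/\mu^3$. These cancel against the $\mu$ dependence of the $g^6$ and
$g^5v^2$ terms from above $\mu$, which is why the limit is taken.

Put $k=k_*x$, so that $\Gamma=\gamma x^3$ and $kvc=\gamma xuc$, and define
$r_s(x,b)={\rm Re}\,(x^3+ibx+s)^{-1}$. Then
\begin{align}
\Delta\kappa_L&=\kappa_*\int_0^1dc\,(1-c^2)\,h(uc),\qquad
h(b)=\int_0^\infty dx\,\big[x^6(r_0-r_1)-1\big],
\label{dL}\\
\Delta\kappa_L+2\Delta\kappa_T&=\kappa_*\int_0^1dc\int_0^\infty dx\,
\big[u^2x^2(1-c^2)(r_1-r_0)-2r_1\big]_{b=uc}.
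\label{dT}
\end{align}
Both integrands fall as $x^{-3}$. The size of $\Delta\kappa$ is
$g^2T\gamma k_0\sim g^5\epsilon^{1/2}T^3$.

\subsection{Size of the neglected terms}
\label{errors}

We now check that all other terms missing from Eq.~(\ref{base}) are at most of
order
\begin{equation}
g^4T^2\omega_0\sim g^5\epsilon^{3/2}T^3 ,
\label{err}
\end{equation}
which is smaller than $\Delta\kappa$ by a factor $\epsilon$. At the scale
(\ref{k0}) one has $\bar A^2\sim Tk_0$ and $\bar E\sim\epsilon\bar B$, and the
whole contribution of these modes to $\kappa_{ij}$ is of order
$g^2Tk_0\omega_0$. A relative correction $g^2T/k_0$ to it is thus of the size
(\ref{err}). Recall also that $g\lesssim\epsilon^{3/2}$.

\emph{(i) The propagator.} The corrections to Eq.~(\ref{GR}) are of relative
order $\omega/k\sim\epsilon$. The tail of $\cL_\gamma$ at $\omega\gtrsim k$,
which includes the plasmon poles, gives a relative correction
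$k_0^2/m_D^2\sim\epsilon$. At $\gamma=0$ the full propagator is already in
$\mathcal C_{\rm LO}$, so the error is $\epsilon\,\Delta\kappa$.

\emph{(ii) Interactions of the field.} Since $m_D^2\omega_0/k_0\sim k_0^2$, the
HTL vertices of these modes are no larger than the bare ones. Their loop
parameter is $g^2\bar A^2/k_0^2\sim g^2T/k_0$. Colour relaxation of the hard
partons changes the Landau damping by the same factor~\cite{ASY,Bodeker}.

\emph{(iii) Terms omitted from Eq.~(\ref{adj}).} The field
$\bv\cdot\bar{\mathbf A}$ also rotates the colour. Over a time $1/\omega_0$ the
mean squared angle is $g^2v^2\bar A^2/\omega_0^2\lesssim g^2T/k_0$. The other
terms change the momentum during this time, by
$\delta p\lesssim(\kappa/\gamma)^{1/2}\sim gT$. Their relative size is
$\delta p/(T/\epsilon)$ or $\delta p/(M\epsilon)$. By Eq.~(\ref{regime}) both
are at most $g\epsilon$, which is below $g^2T/k_0$.

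\emph{(iv) Correlations between the short and the long modes.} The modes at the
scale $m_D$ propagate in the long wavelength background. This generates local,
gauge covariant corrections to the force, each with a loop factor $g^2T/m_D$.
They are built from $\bar{\mathbf E}$, $\bar{\mathbf B}$ and the HTL field
$W(\hat{\mathbf n})\sim\bar E/k_0$, which describes the colour of the hard
partons moving in the direction $\hat{\mathbf n}$~\cite{BI}. Parity excludes
$\bar{\mathbf B}$ alone. The leading corrections to $\bar{\mathbf F}$ are
\begin{equation}
\frac{g^2T}{m_D}\bar{\mathbf E},\qquad
\frac{g^2T}{m_D}\bv\times\bar{\mathbf B},\qquad
\frac{g^2T}{m_D^2}\mathbf D\times\bar{\mathbf B},\qquad
g^2T\int d\hat{\mathbf n}\;\hat{\mathbf n}\,W .
\end{equation}
The first two are of relative order $g$, and the last two of relative order
$g^2T/k_0$. The last one accounts for the fact that the partons which rotate the
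colour of the quark also carry the current that sustains $\bar{\mathbf A}$.
Terms quadratic in the background change $\kappa_0$ by a relative amount
$g^2\bar B^2/m_D^4\sim g\epsilon^{3/2}$. The corrections to Eq.~(\ref{noise})
are of relative order $g$ and $v^2$.

\emph{(v) Other slow modes.} The spectrum of the longitudinal field varies on
the frequency scale $k$. Its expansion in $\gamma/k$ and $v$ is therefore
regular down to $k\sim g^2T$. At that nonperturbative scale the electric fields
contribute $g^2Tk^4/m_D^2\sim g^8T^3$, and the magnetic fields
$g^2v^2Tk^3/\gamma\sim g^6v^2T^3$. Plasmons with momenta $q^2\sim\gamma m_D$
also stay near the quark for a time $1/\gamma$. They exert a slowly varying
force $g^2(q/m_D)A^2$ with $A^2\sim Tq^3/m_D^2$, which gives $g^8T^3$.

\emph{(vi) The scales $m_D$ and $T$.} With the slow modes separated, these give
integer powers of $g$, $v^2$ and $T/M$. The first terms not in
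Eq.~(\ref{base}) are of order $g^6$ and $g^5\epsilon^2$. They include the higher
cumulants of the momentum transfer at order $g^5$, and the gluon radiation not
already counted in $\kappa_1$.

All of these are within the estimate (\ref{err}).

\subsection{Evaluation of the energy gain}

Eq.~(\ref{dL}) can be written as
$u^3\Delta\kappa_L=\kappa_*\int_0^u(u^2-b^2)h(b)\,db$. Eq.~(\ref{gain}) then
gives
\begin{equation}
\Delta G=\frac{\kappa_*}{M}\phi(u),\qquad
\phi(u)=\frac1u\int_0^uh(b)\,db,\qquad
\Delta\kappa_L=\frac{2\kappa_*}{u^3}\int_0^uw^2\phi(w)\,dw .
\label{phidef}
\end{equation}
The sign follows from
\begin{equation}
x^6(r_0-r_1)={\rm Re}\,\frac{x^6}{(x^3+ibx)(x^3+ibx+1)}<1 .
\end{equation}
Hence $h$, $\phi$ and $\Delta\kappa_L$ are negative for every $u$.

The integral over $b$ is elementary:
\begin{equation}
\phi(u)=\int_0^\infty dx\,\Big[\frac{x^5}{u}(\theta_0-\theta_1)-1\Big],
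\qquad \theta_s=\arg(x^3+iux+s).
\label{phiint}
\end{equation}
Factor $x^3+iux+s=\prod_j(x+z_j)$, where $z_j^3+iuz_j=s$. No $z_j$ is real and
negative, because the polynomial has positive real part for $x>0$. With
principal logarithms we have $\theta_s={\rm Im}\sum_j\ln(1+z_j/x)$, since the
two sides agree modulo $2\pi$, are continuous and vanish at infinity.
Integration by parts gives
\begin{equation}
\int_0^Xx^5\ln\Big(1+\frac zx\Big)dx
=\sum_{m=1}^5\frac{(-1)^{m+1}z^mX^{6-m}}{m(6-m)}
+\frac{z^6}{6}\Big(\ln\frac zX-\frac16\Big)+O(X^{-1}).
\end{equation}
The sums $\sum_jz_j^m$ for $m=1,\dots,6$ are
\begin{equation}
0,\quad-2iu,\quad3s,\quad-2u^2,\quad-5ius,\quad3s^2+2iu^3 .
\end{equation}
Only for $m=5$ does the imaginary part depend on $s$, and that term cancels the
$-1$ in Eq.~(\ref{phiint}). For $s=0$ the nonzero roots are
$\sqrt u\,e^{-i\pi/4}$ and $\sqrt u\,e^{3i\pi/4}$, so that
${\rm Im}\sum_jz_j^6\ln z_j=u^3\ln u$. Therefore
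\begin{equation}
\phi(u)=\frac{u^2}{6}\ln u-\frac{1}{6u}\,{\rm Im}\sum_{j=1}^3z_j^6\ln z_j ,
\qquad z_j^3+iuz_j=1 .
\label{phi}
\end{equation}
For small $u$ we expand the roots about the cube roots of unity. For large $u$
the two large roots are $z\simeq z_0+1/(2z_0^2)$ with $z_0^2=-iu$. This gives
\begin{equation}
\phi(u)=
\begin{cases}
-\dfrac{2\pi}{3\sqrt3}+\dfrac{u^2}{6}\Big(\ln u-\dfrac43\Big)
-\dfrac{4\pi u^4}{729\sqrt3}+O(u^6), & u\ll1,\\[3mm]
-\dfrac{\pi}{2\sqrt2}\sqrt u+O(1/u), & u\gg1 .
\end{cases}
\label{limits}
\end{equation}

\subsection{Nuclear modification factor}

Define $\chi(\tau,\tau')=\int_\tau^{\tau'}d\tau''\,\kappa/(2MT)$, and let
$\chi\equiv\chi(\tau_0,\tau_f)$ be at most of order one. Up to relative
corrections of order $\epsilon^2$, Eq.~(\ref{base}) is the Ornstein--Uhlenbeck
equation, that is, Eq.~(\ref{FP}) with $\kappa_{ij}=\kappa\delta_{ij}$ and
$\bv=\bp/M$~\cite{MT}. It keeps a flat distribution flat, so the baseline
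solution at low momentum is
\begin{equation}
f^{(0)}(\bp,\tau)=f_0\,e^{3\chi(\tau_0,\tau)}\,[1+O(\epsilon^2)] .
\label{flat}
\end{equation}

By Eqs.~(\ref{FP}) and (\ref{gain}), $\cD[\Delta\kappa]$ acts on a flat
distribution as multiplication by $\Delta G/T$. The first order correction to
$f$ is thus the source $f^{(0)}\Delta G/T$, propagated to $\tau_f$. The
propagator from $(\mathbf P,\tau)$ to $(\bp,\tau_f)$ is a Gaussian in
$\bp-\mathbf Pe^{-\chi(\tau,\tau_f)}$, with variance
$\int_\tau^{\tau_f}d\tau'\,\kappa\,e^{-2\chi(\tau',\tau_f)}$ per component. As a
function of $\mathbf P$ it is $e^{3\chi(\tau,\tau_f)}$ times a normalised
Gaussian with mean and variance
\begin{equation}
\langle\mathbf P\rangle_\tau=\bp\,e^{\chi(\tau,\tau_f)},\qquad
\sigma_\tau^2=\int_\tau^{\tau_f}d\tau'\,\kappa(\tau')\,e^{2\chi(\tau,\tau')} .
\end{equation}
Let $\langle\cdots\rangle_\tau$ be the average over this Gaussian, and let
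$R^{(0)}_{AA}$ be the result of Eq.~(\ref{base}). Dividing by
$f^{(0)}(\bp,\tau_f)$ cancels the exponential factors, and we find
\begin{equation}
\frac{R_{AA}(\bp)}{R^{(0)}_{AA}(\bp)}
=1+\int_{\tau_0}^{\tau_f}d\tau\,\frac{\kappa_*}{MT}
\Big\langle\phi\Big(\frac{|\mathbf P|}{Mv_*}\Big)\Big\rangle_\tau
+O(g\epsilon^{3/2}).
\label{RAA}
\end{equation}
The integral is of order $g\epsilon^{1/2}$. Its square, and its product with the
correction in Eq.~(\ref{flat}), lie within the stated error.

\section{Results and Discussions}
\label{sec3}

Our main result is the energy gain beyond order $g^4$. In the regime
(\ref{regime}),
\begin{equation}
\boxed{\;G-G_{\rm LO}=\frac{g^4C_FNT^2}{12\pi M}
\Big[C\,m_D+\frac{3k_*}{2\pi^2}\,\phi\Big(\frac{v}{v_*}\Big)
+O(m_D\epsilon^{3/2})\Big]\;}
\label{main}
\end{equation}
with $\phi$ given by Eq.~(\ref{phi}). The first term is due to CM and the second
is new. The accompanying correction to the energy loss is
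$v^2(\kappa_1+\Delta\kappa_L)/2T$, with $\Delta\kappa_L$ from
Eq.~(\ref{phidef}). Eq.~(\ref{dT}) gives the transverse broadening.

For a quark at rest and $M\to\infty$ we have $G=3\kappa/2M$, with
\begin{align}
\kappa=\frac{C_Fg^4T^3}{18\pi}\Big[&\Big(N+\frac{n_f}{2}\Big)
\Big(\ln\frac{2T}{m_D}+\xi\Big)+\frac{n_f}{2}\ln2+NC\frac{m_D}{T}\nonumber\\
&-\frac{N}{\sqrt3\,\pi}\Big(\frac{g^2Nm_D^2}{32\,T^2}\Big)^{1/3}+O(g^2)\Big].
\label{kappa}
\end{align}
The remainder in the bracket of the CM formula is thus of order $g^{4/3}$. It
becomes $O(g^2)$, up to logarithms, once the new term is included. For
$N=n_f=3$,
\begin{equation}
G(0)=\frac{8\pi\alpha_s^2T^3}{M}\,K(g),\qquad
K(g)=\ln\frac1g+0.0743+1.9026\,g-0.0637\,g^{4/3}+\dots
\label{K}
\end{equation}
The CMT gain corresponds to the first term of $K$.

The origin of the new term is simple. A fixed charge at rest samples the
electric field at zero frequency, where the transverse field has no power. A
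charge whose colour turns at the rate $\gamma$ samples frequencies of order
$\gamma$, and so takes energy from the transverse field. The NLO calculation
counts this for all wavelengths. At frequency $\gamma$, however, the plasma
screens transverse fields beyond the anomalous skin depth $1/k_*$. The modes
with $k\lesssim k_*$ must be removed, which explains both the negative sign and
the cube root.

The velocity dependence changes at $v\sim v_*$. Setting $\gamma=0$ in
Eq.~(\ref{IL}) gives the integral
$\int_0^Xb^2x^3dx/(x^4+b^2)\simeq b^2\ln(X/\sqrt b)$, with $X=\mu/k_*$. The gain
at order $g^4$ therefore contains the nonanalytic term
\begin{equation}
-\frac{\kappa_*}{6M}u^2\ln v=-\frac{g^2C_FTm_D^2}{24\pi M}\,v^2\ln v .
\end{equation}
For $v\ll v_*$ the logarithm in Eq.~(\ref{limits}) cancels it and leaves
$\ln v_*$ in its place. The gain is then analytic at $v=0$. So for
$v\lesssim g^{2/3}$ the correction is as large as the leading velocity
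dependence of the strict $O(g^4)$ coefficients~\cite{MT,DS}. For
$v_*\ll v\ll1$ the new term is instead of order $g^5\sqrt v$. It amounts to the
replacement
\begin{equation}
C\;\longrightarrow\;C-\frac{3\sqrt v}{8\sqrt{2\pi}}
\end{equation}
in the NLO gain.

Eq.~(\ref{RAA}) shows that the low momentum $R_{AA}$ is governed by the
accumulated gain divided by the temperature. This differs from treating
Eq.~(\ref{gain}) as a deterministic shift of the energy. At constant $T$ such a
shift would leave no quarks with $p^2<3MT(1-e^{-2\chi})$, whereas
Eq.~(\ref{flat}) gives $R_{AA}\simeq e^{3\chi}$ there. Since $\phi<0$, the new
term lowers $R_{AA}$ below the baseline throughout the low momentum region.

For fixed coupling and $T/M\ll v_*^2$ the Gaussian in Eq.~(\ref{RAA}) is narrow,
and $\kappa_*/\kappa$ and $v_*$ do not depend on time. Then, for any cooling
history,
\begin{equation}
\frac{R_{AA}}{R_{AA}^{(0)}}\simeq
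1+\frac{2\kappa_*}{\kappa}\int_u^{ue^\chi}\frac{dw}{w}\,\phi(w),
\qquad u=\frac{p}{Mv_*}.
\end{equation}
At $p=0$, with $T^3\tau$ constant, $T(\tau_0)=T_0$ and $N=n_f=3$, we obtain
\begin{equation}
\ln R_{AA}(0)=\frac{24\pi\alpha_s^2T_0^2\tau_0}{M}
\Big[\Big(\frac{\tau_f}{\tau_0}\Big)^{1/3}-1\Big]K(g),
\end{equation}
up to relative corrections of order $g^2$ and $T/M$.

To indicate the sizes, take $\alpha_s=0.3$ as in Ref.~\cite{SASM}, with
$N=n_f=3$. Then $m_D\simeq2.38\,T$, $k_*\simeq1.26\,T$ and $v_*\simeq0.36$. The
crossover lies near $p=1.5$~GeV for a bottom quark, and at rest the new term is
about $-4\%$ of the NLO term. At this coupling the scales are not well separated
and the series converges poorly, as CM stress. These numbers are therefore only
indicative. A prediction for the measured mesons would also need the flow of the
medium, shadowing and hadronisation.

\section{Conclusion}
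\label{sec4}

We have calculated the energy gain of a slow heavy quark from
chromo-electromagnetic field fluctuations, allowing for the relaxation of its
colour. The weak coupling series does not proceed in integer powers of $g$. The
term after the NLO result of Caron-Huot and Moore is of order $g^{16/3}$, and
Eqs.~(\ref{phi}) and (\ref{main}) give it in closed form for any ratio
$v/g^{2/3}$. It lowers the gain, the drag and the low momentum $R_{AA}$, and it
removes the nonanalytic velocity dependence of the leading order. For
$v\lesssim g^{2/3}$ the transport coefficients are now determined up to terms of
order $g^6$ times logarithms. Those terms, and relativistic velocities, are
beyond the present calculation.

\end{document}
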